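\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title[Linear and nonlinear widths]{Linear and nonlinear widths of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all possible power orders of the approximation numbers $a_n$, Gelfand numbers
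$c_n$, Kolmogorov numbers $d_n$ and absolute widths $t_n$ of a compact operator between
Banach spaces. The only restrictions are $t_n\le c_n,d_n\le a_n\lesssim\sqrt n\,t_n$.
In particular, linear approximation can be worse by a factor of order $\sqrt n$ than
both the Gelfand and the Kolmogorov numbers. The last restriction follows from the
inequality $a_{n+1}\le(1+\sqrt{2n})t_{n+1}$. It replaces the classical factor of order $n$,
and the constant $\sqrt2$ is optimal. For operators from $\ell_p$ to $\ell_q$,
$1<p<2<q<\infty$, there is a transition at the rate $n^{-1/2}$. A common bound
$n^{-\gamma}$ for $c_n$ and $d_n$ passes to $a_n$, up to a logarithmic factor, when
$\gamma\ge1/2$, whereas a power of $n$ can be lost for every $0<\gamma<1/2$.
The positive result holds whenever the target and the dual of the source have type~$2$.
\end{abstract}

\maketitle

\section{Introduction}

A linear method of finite rank reads its input through linear functionals and places its
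output in a fixed subspace. The Gelfand numbers retain only the first of these restrictions,
and the Kolmogorov numbers retain only the second. The absolute widths of
Ismagilov~\cite{Ism} also allow the subspace to lie in a larger Banach space.
We study how much can be gained by these relaxations.

All spaces in this paper are real, and $B_X$ is the closed unit ball of $X$.
For a bounded operator $T:X\to Y$ between Banach spaces, put
\begin{align*}
a_n(T)&=\inf_{\rank A<n}\|T-A\|,\\
c_n(T)&=\inf_{\codim E<n}\|T|_E\|,\qquad
d_n(T)=\inf_{\dim F<n}\,\sup_{x\in B_X}\dist(Tx,F),\\
t_n(T)&=\inf_{f_i,g_i}\ \sup_{x\in B_X,\ y\in B_{Y^*}}
 \Big|\langle Tx,y\rangle-\sum_{i=1}^{n-1}f_i(x)g_i(y)\Big|.
\end{align*}
Here $A$ is bounded and linear, $E\subset X$ and $F\subset Y$ are closed subspaces, and
$f_i,g_i$ are arbitrary bounded functions. The number $t_n(T)$ is the absolute width of
$T(B_X)$, also called the Tikhomirov number or symmetrized approximation number of $T$.

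The classical relations are
\begin{equation}\label{eq:classical}
t_n\le c_n,d_n\le a_n,\qquad
a_{n+1}\le(1+\sqrt n)\min\{c_{n+1},d_{n+1}\};
\end{equation}
see Pietsch~\cite{Pie} and Carl and Stephani~\cite{CS}. Two applications of the last
inequality give $a_{n+1}\le(1+\sqrt n)^2t_{n+1}$.

These relations leave two questions. In the standard examples where the factor $\sqrt n$
occurs, only one of $c_n,d_n$ is small. Moreover, for the identities
$\ell_p^M\to\ell_q^M$ with $1<p<2<q<\infty$, and for the corresponding Sobolev embeddings
of large smoothness, one has
\begin{equation}\label{eq:max}
a_n\asymp\max\{c_n,d_n\}.
\end{equation}
The first question is how far~\eqref{eq:max} extends to general operators. The second is
whether the two losses of $\sqrt n$ between $t_n$ and $a_n$ can occur together.
Our first theorem answers both on the power scale.

\begin{theorem}\label{thm:orders}
Let $\rho_a,\rho_c,\rho_d,\rho_t>0$. There is an operator $T$ between Banach spaces with
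\[
a_n(T)\asymp n^{-\rho_a},\quad c_n(T)\asymp n^{-\rho_c},\quad
d_n(T)\asymp n^{-\rho_d},\quad t_n(T)\asymp n^{-\rho_t}
\]
if and only if
\begin{equation}\label{eq:region}
\rho_a\le\min\{\rho_c,\rho_d\},\qquad
\max\{\rho_c,\rho_d\}\le\rho_t\le\rho_a+\frac12.
\end{equation}
\end{theorem}

The choice $\rho_c=\rho_d=\rho_t=\rho_a+1/2$ shows that the order $\sqrt n$
in~\eqref{eq:classical} is still needed when the minimum is replaced by the maximum.
On the other hand, the two losses never compound. This holds at each index separately.

\begin{theorem}\label{thm:absolute}
Every compact operator $T$ between Banach spaces satisfies
\begin{equation}\label{eq:absolute}
a_{n+1}(T)\le(1+\sqrt{2n})\,t_{n+1}(T),\qquad n\ge1.
\end{equation}
The smallest factor for which this inequality holds for all compact $T$ is
$(1+o(1))\sqrt{2n}$ as $n\to\infty$.
\end{theorem}

Between Lebesgue spaces, the answer to the first question depends on the rate of decay.

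\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $X^*$ and $Y$ have type $2$, and let $\gamma\ge1/2$.
If $T:X\to Y$ satisfies $\max\{c_n(T),d_n(T)\}\le n^{-\gamma}$ for all $n$, then
\[
a_n(T)\le Cn^{-\gamma}\bigl(\log(e+n)\bigr)^{\gamma+5/2},\qquad n\ge1,
\]
where $C$ depends only on $X$, $Y$ and $\gamma$.
\item[(ii)] Let $1<p<2<q<\infty$ and $0<\gamma<1/2$. There are $\gamma'<\gamma$ and an
operator $T:\ell_p\to\ell_q$ such that
\[
\max\{c_n(T),d_n(T)\}\lesssim n^{-\gamma},\qquad a_n(T)\gtrsim n^{-\gamma'}.
\]
\end{enumerate}
\end{theorem}

Part~(i) applies to every operator $L_p\to L_q$ with $1<p\le2\le q<\infty$.
Thus, for rates of at least $1/2$, the agreement of the powers in~\eqref{eq:max} is a
property of the two spaces and requires no symmetry or smoothness of the operator.
Part~(ii) shows that the threshold $1/2$ cannot be lowered. We do not claim that the
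logarithmic exponent in~(i) or the exponent $\gamma'$ obtained in~(ii) is optimal.

\subsection{Earlier work and the method}

The sharpness of the factor $\sqrt n$ for one of $c_n,d_n$ at a time follows from
Kashin's theorem~\cite{Kas}. Formula~\eqref{eq:max} is due to Gluskin~\cite{Glu83} for
finite-dimensional identities. The linear widths of Sobolev classes were found by
H\"ollig~\cite{Hol} and Maiorov~\cite{Mai}, and Hinrichs~\cite{Hin} obtained related
formulas for symmetric sequence spaces. Oikhberg and Ostrovskii~\cite{OO} compare
absolute and Kolmogorov widths. For inequalities between $s$-numbers, see the
survey~\cite{KU}. Ullrich~\cite{Ull} recently bounded the approximation numbers in terms
of the Hilbert numbers with a factor of order $n$. That estimate does not
give~\eqref{eq:absolute}, since the Hilbert numbers can exceed $t_n$ by a factor of
order $\sqrt n$. We know of no earlier determination of the largest gap in either of
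the two questions above.

Section~\ref{sec:prelim} fixes notation and states three standard estimates, which are
proved in Appendix~\ref{app}. Section~\ref{sec:completion} proves
Theorem~\ref{thm:absolute}. A minimax argument produces Euclidean norms in which both
nonlinear factors of a kernel can be corrected at once. The matrix completion of
Parrott~\cite{Par} carries out this correction without increasing the rank.

Section~\ref{sec:random} constructs the operators needed for Theorem~\ref{thm:orders}.
The source is a random quotient of $\ell_1^N$, and we exclude all linear approximants by a
union bound, following the approach of Gluskin~\cite{Glu81} and Szarek~\cite{Sza} to the
finite-dimensional basis problem. We add one approximating subspace to the target at each
dyadic dimension. The main estimate concerns a matrix compressed on both sides;
such compressions of sparse matrices were studied in~\cite{DSBN}.

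Section~\ref{sec:type} proves Theorem~\ref{thm:threshold}(i). The hypotheses on $c_n$ and
$d_n$ give two different Hilbert space factorizations. We divide them into spectral levels
and apply the Gaussian finite-rank approximation of Guo~\cite[Lemma~4.2]{Guo}, who used
it on groups of frequency levels of a Besov embedding. Section~\ref{sec:slow} proves
part~(ii) by a rank--trace argument.

\section{Notation and auxiliary estimates}\label{sec:prelim}

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|_{S_2}$ for the Hilbert--Schmidt norm and
$\|\cdot\|_{\max}$ for the largest absolute value of an entry of a matrix. The unit ball of
$\ell_1^N$ is $B_1^N$. Implicit constants depend only on the fixed exponents and, in
Section~\ref{sec:type}, on the spaces.

We use the following properties from~\cite{CS,Pie}. Each $\omega\in\{a,c,d,t\}$ satisfies
\[
\omega_n(STR)\le\|S\|\,\omega_n(T)\,\|R\|,\qquad
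\omega_{k+l-1}(S+T)\le\omega_k(S)+\omega_l(T),
\]
and $\omega_1(T)=\|T\|$, while $\omega_n(T)=0$ for $n>\rank T$. We have
$c_n(T)=d_n(T^*)$. The numbers $t_n$ are unchanged if $T$ is preceded by a metric
surjection or followed by an isometric embedding, and $t_n=a_n$ for operators
$\ell_1^M\to\ell_\infty^M$. For compact $T$, Hutton's theorem~\cite{Hut} gives
$a_n(T)=a_n(T^*)$.

Let $H$ be a Hilbert space. For a finite-rank operator $B:H\to Y$, put $w(B)=\E\|Bg\|$,
where $g$ is a standard Gaussian vector in $(\ker B)^\perp$. For a finite-rank operator
$C:X\to H$, put $w(C)=w(C^*)$. Then $\|B\|\le\sqrt{\pi/2}\,w(B)$, and
$w(BS)\le\|S\|w(B)$ for every operator $S$ between Hilbert spaces. The corresponding
statements hold for $C$.

\begin{lemma}\label{lem:sum}
Let $\omega\in\{a,c,d,t\}$, $0<\eta\le\gamma$, and $m_j=\beta^j$ for $j\ge j_0\ge0$, where
$\beta>1$. Suppose that the operators $S_j:X\to Y$ satisfy
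\[
\omega_k(S_j)\lesssim k^{-\gamma}\min\{k/m_j,m_j/k\}^\eta,\qquad k\ge1.
\]
Then $S=\sum_jS_j$ converges in norm and $\omega_n(S)\lesssim n^{-\gamma}$.
\end{lemma}

The next lemma is Maurey's empirical approximation; see~\cite{Pis}. For $1\le s\le N$, let
$\mathcal M_s\subset\R^N$ be the set of averages of $s$ vectors from
$\{0,\pm e_1,\dots,\pm e_N\}$, with repetitions allowed.

\begin{lemma}\label{lem:maurey}
We have $|\mathcal M_s|\le(3eN/s)^s$. If $F$ is a matrix with $N$ columns, each of length at
most $2$, then for every $x\in B_1^N$ there is $z\in\mathcal M_s$ such that
\[
|x-z|^2+|F(x-z)|^2\le5/s.
\]
\end{lemma}

\begin{lemma}\label{lem:ellipsoid}
Let $Y$ have type $2$. There are $C>0$ and $0<\epsilon\le1/2$ such that every
$m$-dimensional subspace $F\subset Y$ admits an operator $u:\ell_2^m\to F$ with
\[
B_F\subset u(B_{\ell_2^m}),\qquad w(u)\le Cm^{1/2},\qquad \|u\|\le Cm^{1/2-\epsilon}.
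\]
\end{lemma}

\section{The completion estimate}\label{sec:completion}

Let $I,I'$ be finite sets. For subspaces $U\subset\R^I$ and $V\subset\R^{I'}$, let
$U\otimes V$ be the space of $I\times I'$ matrices whose columns lie in $U$ and whose rows
lie in $V$. In the application, $U$ and $V$ consist of the restrictions of linear functionals.

\begin{lemma}\label{lem:completion}
Suppose that $M\in U\otimes V$, $\rank R\le n$ and $\|M-R\|_{\max}\le t$. Then there is
$A\in U\otimes V$ with $\rank A\le n$ and $\|R-A\|_{\max}\le\sqrt{2n}\,t$.
\end{lemma}

\begin{proof}
Call a family of vectors $(u_x)_{x\in I}$, $(v_y)_{y\in I'}$ in a Hilbert space admissible if
\[
W=(\langle u_x,v_y\rangle)_{x,y}\in R+U\otimes V.
\]
We find admissible families that are small on average, then one that is uniformly small.
The last step restores the rank.

\medskip\noindent\textbf{Step 1.}\quad
Let $\mu,\nu$ be strictly positive probability measures on $I,I'$. Let $\Pi$ be the
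orthogonal projection of $L_2(\mu\times\nu)$ onto $U\otimes V$. It is the tensor product of
the projections onto $U$ and $V$, so $\rank\Pi R\le n$. Since $\Pi M=M$, the matrix
\[
W=R-\Pi R=(R-M)-\Pi(R-M)
\]
has rank at most $2n$ and norm at most $t$ in $L_2(\mu\times\nu)$. Write its singular value
expansion as $W(x,y)=\sum_{l\le2n}\sigma_l\phi_l(x)\psi_l(y)$, with orthonormal systems in
$L_2(\mu)$ and $L_2(\nu)$. The vectors $u_x=(\sigma_l^{1/2}\phi_l(x))_l$ and
$v_y=(\sigma_l^{1/2}\psi_l(y))_l$ are admissible, and
\begin{equation}\label{eq:average}
\sum_x\mu_x|u_x|^2+\sum_y\nu_y|v_y|^2=2\sum_l\sigma_l\le2\sqrt{2n}\,t.
\end{equation}

\medskip\noindent\textbf{Step 2.}\quad
Every probability measure on a finite set is at most $1+\delta$ times a strictly positive
one, for any $\delta>0$. Hence, for all $\mu,\nu$, the infimum of the left side
of~\eqref{eq:average} over admissible families is at most $2\sqrt{2n}\,t$. The Gram matrices
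of admissible families form a convex set. The expression in~\eqref{eq:average} is affine
in the Gram matrix and in $(\mu,\nu)$, which ranges over a compact convex set. By the minimax
theorem, for every $\delta>0$ there is an admissible family with
\begin{equation}\label{eq:uniform}
\max_x|u_x|^2+\max_y|v_y|^2\le2\sqrt{2n}\,t+\delta.
\end{equation}

\medskip\noindent\textbf{Step 3.}\quad
Fix this family and define Euclidean norms on $\R^I$ and $\R^{I'}$ by
\[
\|\xi\|_*^2=\Big|\sum_x\xi_xu_x\Big|^2+\delta|\xi|^2,\qquad
\|\zeta\|_*^2=\Big|\sum_y\zeta_yv_y\Big|^2+\delta|\zeta|^2.
\]
We regard matrices as bilinear forms. In these norms, $W$ has norm less than one.
Let $U^\perp,V^\perp$ be the annihilators for the standard pairings. A form belongs to
$U\otimes V$ exactly when it vanishes on $U^\perp\times\R^{I'}$ and on $\R^I\times V^\perp$.
Choose orthonormal bases for the new norms whose last vectors span $U^\perp$ and $V^\perp$.
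In these bases, $U\otimes V$ consists of the matrices supported in the upper left block. Thus
\[
R=\begin{pmatrix}R_{11}&R_{12}\\R_{21}&Z\end{pmatrix},\qquad
W=\begin{pmatrix}W_{11}&R_{12}\\R_{21}&Z\end{pmatrix},\qquad\|Z\|<1.
\]
Put $D=(1-Z^*Z)^{1/2}$ and $D'=(1-ZZ^*)^{1/2}$. The second block column and the second block
row of $W$ are contractions. Therefore $R_{12}D^{-1}$ and $D'^{-1}R_{21}$ are contractions.
Following Parrott~\cite{Par}, set
\[
W'=\begin{pmatrix}R_{12}D^{-1}&0\\0&1\end{pmatrix}
\begin{pmatrix}-Z^*&D\\D'&Z\end{pmatrix}
\begin{pmatrix}D'^{-1}R_{21}&0\\0&1\end{pmatrix}.
\]
The middle factor is orthogonal, so $W'$ is a contraction. It agrees with $R$ outside the
upper left block. Hence $A=R-W'$ belongs to $U\otimes V$, and its only nonzero block is
\[
R_{11}+R_{12}\Theta R_{21},\qquad\Theta=D^{-1}Z^*D'^{-1}.
\]
Factor $R$ through $\R^n$, so that its blocks have the form $\beta_i\alpha_j$. The displayed
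block is $\beta_1(1+\alpha_2\Theta\beta_2)\alpha_1$, and therefore $\rank A\le n$.

Finally, in the original coordinates, \eqref{eq:uniform} gives
\[
|W'(e_x,e_y)|\le\|e_x\|_*\|e_y\|_*\le\sqrt{2n}\,t+2\delta.
\]
Let $\delta\to0$ and take a convergent subsequence of the matrices $A$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:absolute}]
Fix $t>t_{n+1}(T)$ and a kernel $R$ of rank at most $n$ that approximates
$\langle Tx,y\rangle$ within $t$ on $B_X\times B_{Y^*}$. For finite sets $I\subset B_X$ and
$I'\subset B_{Y^*}$, apply Lemma~\ref{lem:completion} to the restrictions of these two
kernels, with $U,V$ the spaces of restrictions of linear functionals. We obtain a bilinear
form of rank at most $n$ on $\operatorname{span}I\times\operatorname{span}I'$ whose error on
$I\times I'$ is at most $(1+\sqrt{2n})t$.

Take the pointwise limit along an ultrafilter that refines the order filter on the pairs
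$(I,I')$. Linear relations and the vanishing of minors of order $n+1$ pass to the limit.
The result extends to a bounded bilinear form of rank at most $n$ on $X\times Y^*$, with the
same error bound. It defines an operator $Y^*\to X^*$, so
$a_{n+1}(T^*)\le(1+\sqrt{2n})t$. Hutton's theorem completes the proof.
\end{proof}

\subsection{Optimality of the constant}

We use an incoherent frame built from a projective plane. We then add a large operator of
rank $n$, which forces every good approximant to spend its rank on that operator.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:absolute}]
Let $n$ be large, and let $\pi$ be the largest prime with $\pi\equiv3\pmod4$ and
$m=\pi^2+\pi+1\le2n$. The prime number theorem for arithmetic progressions gives
$\pi\sim\sqrt{2n}$. Paley's construction provides a Hadamard matrix of order $\pi+1$.
On each line of the projective plane of order $\pi$, place the $\pi+1$ normalized rows
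of this matrix.

This gives $M=(\pi+1)m$ unit vectors in $\R^m$. Their frame operator is $(\pi+1)I$, and
distinct vectors have inner product at most $1/(\pi+1)$ in absolute value. Their Gram
matrix is therefore $(\pi+1)P$, where $P$ is an orthogonal projection of rank $m$ in
$\R^M$, and
\begin{equation}\label{eq:frame}
\|I-(\pi+1)P\|_{\max}\le1/(\pi+1).
\end{equation}

Choose mutually orthogonal projections $P_1,P_2$ of rank $n$ that commute with $P$ and
satisfy $P\le P_1+P_2$. Put $P_0=I-P_1-P_2$, and let $\Sigma$ be a partial isometry from
$\ran P_1$ onto $\ran P_2$. For $K>0$, the matrix $P_0+K\Sigma$ induces an operator
\[
T_K:\ell_1^M/\ran P_2\longrightarrow\ker P_1\subset\ell_\infty^M.
\]
We keep $n$ fixed and let $K\to\infty$.

Put $D_i=P_i((\pi+1)P-I)$ for $i=1,2$. The matrix
\[
R=(D_1+K\Sigma)(P_1+K^{-1}\Sigma^*D_2)=K\Sigma+D_1+D_2+O(K^{-1})
\]
has rank at most $n$, and $P_0+K\Sigma-R=I-(\pi+1)P+O(K^{-1})$. By~\eqref{eq:frame},
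\[
t_{n+1}(T_K)\le1/(\pi+1)+O(K^{-1}).
\]

A linear approximant of $T_K$ is a matrix $A$ with $P_1A=0$ and $AP_2=0$. Its error is
$\|P_0+K\Sigma-A\|_{\max}$. Suppose that this error is at most $2$ and $\rank A\le n$. Then
\[
P_2AP_1=K\Sigma+O(1),\qquad P_0AP_1=O(1),\qquad P_2AP_0=O(1).
\]
For large $K$, the first block is invertible as a map from $\ran P_1$ to $\ran P_2$.
It has rank $n$, so its Schur complement vanishes:
\[
P_0AP_0=(P_0AP_1)(P_2AP_1)^{-1}(P_2AP_0)=O(K^{-1}).
\]
Since $\tr A=\tr(P_0AP_0)$ and $\tr\Sigma=0$, the error matrix has trace $M-2n+O(K^{-1})$.
It follows that $a_{n+1}(T_K)\ge1-2n/M-O(K^{-1})$. The best factor
in~\eqref{eq:absolute} is thus at least $(\pi+1)(1-2n/M)\sim\sqrt{2n}$.
\end{proof}

\section{Operators with small Gelfand and Kolmogorov numbers}\label{sec:random}

To separate power orders, we need an operator whose approximation numbers stay large up to
a fixed proportion of its rank, while $c_k$ and $d_k$ are small at all earlier scales.
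We first show that a matrix with columns of small $\ell_1$-norm is nearly of low rank
if a random two-sided compression annihilates it.

\begin{lemma}\label{lem:twosided}
Let $N$ be even, $1\le s\le k\le N$ and $0<\varepsilon<1$. Suppose that
\begin{equation}\label{eq:s}
s\log(3eN/s)\le\varepsilon k/288,
\end{equation}
and put $\lambda=\varepsilon^{3/2}s^{1/2}/20$. Let $F$ and $G$ be independent matrices of
sizes $k\times N$ and $N\times(N/2)$, with independent centred Gaussian entries of variances
$1/k$ and $2/N$. Outside an event of probability at most $e^{-\varepsilon kN/288}$, the
following holds.

If $\|G\|\le3$ and the columns of $F$ have length at most $2$, then every $N\times N$ matrix
$C$ with columns in $\lambda B_1^N$ and $FCG=0$ is within $2\varepsilon\sqrt N$, in
$S_2$, of a matrix of rank at most $\varepsilon N$.
\end{lemma}

\begin{proof}
Put $r=\lceil\varepsilon N\rceil$. We estimate the compression of one matrix with $r$ large
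singular values, and then pass to all $C$ by Lemma~\ref{lem:maurey}.

\medskip\noindent\textbf{Step 1.}\quad
Fix a matrix $C'$ whose $r$th singular value exceeds $\varepsilon$. There is an orthogonal
projection $\Pi$ of rank $r$ with $C'^*C'\ge\varepsilon^2\Pi$. Put
$\theta=k/(18\varepsilon^2)$. If $\|G\|\le3$, integration over $F$ gives
\begin{align*}
\E_F\exp\bigl(-\theta\|FC'G\|_{S_2}^2\bigr)
&=\det\bigl(I+2\theta k^{-1}G^*C'^*C'G\bigr)^{-k/2}\\
&\le\det\bigl(I+G^*\Pi G/9\bigr)^{-k/2}
\le\exp\bigl(-k\|\Pi G\|_{S_2}^2/36\bigr).
\end{align*}
We used $\log(1+u)\ge u/2$ on $[0,1]$. The expectation of the last expression over $G$ is
\[
(1+k/(9N))^{-rN/4}\le e^{-kr/72}.
\]
Markov's inequality now gives
\begin{equation}\label{eq:smallball}
\mathbb P\bigl\{\|G\|\le3,\ \|FC'G\|_{S_2}^2\le\varepsilon^2r/8\bigr\}\le e^{-kr/144}.
\end{equation}

\medskip\noindent\textbf{Step 2.}\quad
By~\eqref{eq:s}, at most $e^{\varepsilon kN/288}$ matrices have all their columns in
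$\lambda\mathcal M_s$. Exclude the event in~\eqref{eq:smallball} for each such matrix whose
$r$th singular value exceeds $\varepsilon$. The total excluded probability is at most
$e^{-\varepsilon kN/288}$.

Let $C$ be as in the statement. Applying Lemma~\ref{lem:maurey} to each column gives a
matrix $C'$ with columns in $\lambda\mathcal M_s$ and
\[
\|C-C'\|_{S_2}^2+\|F(C-C')\|_{S_2}^2\le5N\lambda^2/s=\varepsilon^3N/80.
\]
Since $FCG=0$, we have $\|FC'G\|_{S_2}^2\le9\varepsilon^3N/80\le\varepsilon^2r/8$.
Hence the $r$th singular value of $C'$ is at most $\varepsilon$. Truncating its singular
value decomposition gives a matrix of rank at most $r-1<\varepsilon N$ within
$\varepsilon\sqrt N$ of $C'$. Also $\|C-C'\|_{S_2}\le\varepsilon\sqrt N$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:block}
For every sufficiently large $N=2^\nu$, there is an operator $T_N$ between
finite-dimensional spaces such that $\|T_N\|\le1$, $\rank T_N\le N$, and
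\[
a_{N/8}(T_N)\ge\frac14,\qquad
\max\{c_k(T_N),d_k(T_N)\}\lesssim\frac{\log^5(eN/k)}{\sqrt k},\quad1\le k\le N.
\]
\end{proposition}

\begin{proof}
Let $\mathcal J$ be the set of integers $j\ge0$ with $2^{-j}N\ge\nu^4$. For
$j\in\mathcal J$, put
\[
k_j=2^{-j}N,\quad\varepsilon_j=\frac1{32(j+1)^2},\quad
s_j=\Big\lfloor\frac{\kappa k_j}{(j+1)^3}\Big\rfloor,\quad
\lambda_j=\frac{\varepsilon_j^{3/2}s_j^{1/2}}{20}.
\]
For a sufficiently small absolute constant $\kappa$, these parameters satisfy~\eqref{eq:s}.
For large $\nu$, we have $s_j\ge1$ and $\lambda_j\gtrsim k_j^{1/2}(j+1)^{-9/2}$. Also
$\sum_j\varepsilon_j\le1/16$.

Take independent matrices $G$ and $F_j$ as in Lemma~\ref{lem:twosided}, where $F_j$ has $k_j$
rows. Let $P$ be the orthogonal projection onto $(\ran G)^\perp$. For a fixed vector
$z\ne0$, the standard chi-square bounds give
\[
\mathbb P\{|F_jz|>2|z|\}\le e^{-k_j/2},\qquad\mathbb P\{|F_jz|<|z|/2\}\le e^{-k_j/4}.
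\]
Moreover, $\mathbb P\{\|G\|>3\}\to0$. By a union bound, for large $N$ we can fix a
realization with $\|G\|\le3$ such that, for every $j\in\mathcal J$:
\begin{itemize}
\item $F_j$ is surjective, and the columns of $F_j$ and $F_jP$ have length at most $2$;
\item $|F_jPz|\ge|Pz|/2$ for all $z\in\mathcal M_{s_j}$;
\item the conclusion of Lemma~\ref{lem:twosided} holds for $F_j$ and $G$.
\end{itemize}

Let $X=\ell_1^N/\ran G$. Give $Y=\R^N\oplus\bigoplus_{j\in\mathcal J}\R^{k_j}$ the norm with
unit ball
\begin{equation}\label{eq:ball}
B_Y=\Big\{\Big(b+\sum_jPx_j,\ (F_jx_j)_j\Big):\ |b|\le1,\ x_j\in\lambda_jB_1^N\Big\}.
\end{equation}
This set is compact, convex and symmetric, and it has nonempty interior because the $F_j$
are surjective. Define $T_N[x]=(Px,0)$. Then $\|T_N[x]\|\le|Px|$, so $\|T_N\|\le1$.

\medskip\noindent\textbf{Step 1.}\quad
We bound $d_k$ and $c_k$. If $x\in B_1^N$, the vector with first component $Px$, component
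$F_jx$ in $\R^{k_j}$ and other components zero belongs to $\lambda_j^{-1}B_Y$. Thus $T_N[x]$
is within $\lambda_j^{-1}$ of the summand $\R^{k_j}$, and $d_{k_j+1}(T_N)\le\lambda_j^{-1}$.

The map $[x]\mapsto F_jPx$ is well defined on $X$. Suppose that $x\in B_1^N$ and $F_jPx=0$.
Choose $z\in\mathcal M_{s_j}$ by applying Lemma~\ref{lem:maurey} to $F_jP$. Then
\[
|Px|\le|x-z|+|Pz|\le|x-z|+2|F_jP(x-z)|\le5s_j^{-1/2}\le\lambda_j^{-1}.
\]
Hence $c_{k_j+1}(T_N)\le\lambda_j^{-1}$. For $2\nu^4<k\le N$, choose $j$ with $k_j<k\le2k_j$
to obtain the asserted bounds. For $k\le2\nu^4$, they follow from $\|T_N\|\le1$.

\medskip\noindent\textbf{Step 2.}\quad
Suppose that $\rank A<N/8$ and $\|T_N-A\|\le1/4$. Write the components of $A$ as matrices
$A'$ and $A_j$ acting on $\R^N$. They vanish on $\ran G$. Apply~\eqref{eq:ball} to each vector
$(T_N-A)[e_i]$ and collect the columns. This gives
\[
P-A'=B+\sum_jPC_j,\qquad-A_j=F_jC_j,
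\]
where $\|B\|_{S_2}\le\sqrt N/4$ and the columns of $C_j$ lie in $\lambda_jB_1^N$.

In particular, $F_jC_jG=-A_jG=0$. By Lemma~\ref{lem:twosided}, each $C_j$ is within
$2\varepsilon_j\sqrt N$ of a matrix of rank at most $\varepsilon_jN$. Thus $P$ is within
$3\sqrt N/8$ of a matrix of rank at most $N/8+N/16<N/4$. But $P$ has at least $N/2$ singular
values equal to one, so its distance from every such matrix is at least $\sqrt N/2$.
This contradiction gives $a_{N/8}(T_N)\ge1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
An operator with the stated orders is compact. The necessity of~\eqref{eq:region} therefore
follows from~\eqref{eq:classical} and~\eqref{eq:absolute}.

For sufficiency, we use four families of operators of norm at most one and rank at most
$N=2^j$. The first is $T_N$. The second is the identity $\ell_2^N\to\ell_\infty^N$, and the
third is its adjoint $\ell_1^N\to\ell_2^N$. For the third family, the theorem of
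Kashin~\cite{Kas} and Garnaev and Gluskin~\cite{GG} gives
\[
c_k\lesssim k^{-1/2}\log^{1/2}(eN/k),
\]
while averaging the squared distances of the coordinate vectors from a subspace gives
$d_{N/2}\ge2^{-1/2}$. The second family satisfies the same bounds with $c$ and $d$
interchanged. The fourth is a Hadamard matrix acting from $\ell_1^N$ to $\ell_\infty^N$.
All its singular values equal $\sqrt N$, so comparison of the $S_2$ and maximum norms gives
$t_{N/2}=a_{N/2}\ge2^{-1/2}$.

Multiply the $j$th members of these families by $2^{-j\rho_a}$, $2^{-j\rho_c}$, $2^{-j\rho_d}$
and $2^{-j\rho_t}$, respectively. Let $S^{(1)},\dots,S^{(4)}$ be the resulting block diagonal
operators between $\ell_2$-sums. Lemma~\ref{lem:sum} gives the upper bounds below, and
compression to one block gives the lower bounds:
\begin{align*}
a_n(S^{(1)})&\asymp n^{-\rho_a},&c_n(S^{(1)}),\ d_n(S^{(1)})&\lesssim n^{-\rho_a-1/2},\\
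a_n(S^{(2)})\asymp c_n(S^{(2)})&\asymp n^{-\rho_c},&d_n(S^{(2)})&\lesssim n^{-\rho_c-1/2},\\
a_n(S^{(3)})\asymp d_n(S^{(3)})&\asymp n^{-\rho_d},&c_n(S^{(3)})&\lesssim n^{-\rho_d-1/2},\\
a_n(S^{(4)})\asymp t_n(S^{(4)})&\asymp n^{-\rho_t}.
\end{align*}
For instance, the bound for $c_n(S^{(1)})$ uses
$N^{-\rho_a}c_k(T_N)\lesssim k^{-\rho_a-1/2}(k/N)^{\rho_a/2}$ for $k\le N$, and
$c_k(T_N)=0$ for $k>N$.

By~\eqref{eq:region}, every bound in the right column is $O(n^{-\rho_t})$. Additivity and
\eqref{eq:classical} now show that $S^{(1)}\oplus\dots\oplus S^{(4)}$ has the four required orders.
\end{proof}

\section{Upper bounds in spaces of type two}\label{sec:type}

We use the following form of Guo's Gaussian approximation estimate~\cite[Lemma~4.2]{Guo},
which rests on Chevet's inequality~\cite{Che}.

\begin{lemma}\label{lem:gauss}
For $C:X\to\ell_2^m$ and $B:\ell_2^m\to Y$,
\[
a_{n+1}(BC)\lesssim\frac{\|B\|w(C)+\|C\|w(B)}{\sqrt n}+\frac{w(B)w(C)}n,
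\]
with an absolute constant.
\end{lemma}

The cited statement concerns finite-dimensional spaces. The general case follows by replacing
$X$ with $X/\ker C$ and $Y$ with $\ran B$.

The lemma needs one factorization for which both products in the first numerator are small.
The Gelfand and Kolmogorov numbers each control one product, but for different
factorizations. The next proposition combines them.

\begin{proposition}\label{prop:merge}
Let $n\ge2$. Let $C,C_0,\widetilde C$ map $X$ into Hilbert spaces, and let
$B,B_0,\widetilde B$ map Hilbert spaces into $Y$. Suppose that $B,C$ have finite rank,
$w(B),w(C)\le\sqrt n$, and the other four operators are contractions. Suppose that
$T:X\to Y$ differs by an operator of rank at most $n$ from each of
\[
T_1=\widetilde B\begin{pmatrix}C\\C_0\end{pmatrix},\qquad
T_2=\begin{pmatrix}B&B_0\end{pmatrix}\widetilde C.
\]
Then $T$ has an approximant of rank $O(n\log n)$ and error $O(\log n)$, with absolute constants.
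\end{proposition}

\begin{proof}
We factor $T_1$ and $T_2$ through the same pair of Hilbert spaces. We then use $T_1$ on
one triangular part and $T_2$ on the other.

\medskip\noindent\textbf{Step 1.}\quad
Let $Jx=(\widetilde Cx,C_0x,n^{-1/2}Cx)$, and let $H_X$ be the closure of $\ran J$.
Let $J':H_Y\to Y$ be the restriction of the row operator $(\widetilde B\ \ B_0\ \ n^{-1/2}B)$
to the orthogonal complement $H_Y$ of its kernel. Then $\|J\|,\|J'\|\lesssim1$, the maps $J$
and $J'^*$ have dense ranges, and
\[
|J'^*y|^2=|\widetilde B^*y|^2+|B_0^*y|^2+n^{-1}|B^*y|^2.
\]
There are positive finite-rank operators $K$ on $H_X$ and $K'$ on $H_Y$, of norm at most
$\sqrt n$, such that $|KJx|=|Cx|$ and $|K'J'^*y|=|B^*y|$. Equality of the Gaussian covariances gives
\begin{equation}\label{eq:K}
w(KJ)=w(C)\le\sqrt n,\qquad w(J'K')=w(B)\le\sqrt n.
\end{equation}
By the definitions of $T_1$ and $T_2$,
\begin{align*}
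|\langle T_1x,y\rangle|&\le(|KJx|+|Jx|)\,|J'^*y|,\\
|\langle T_2x,y\rangle|&\le|Jx|\,(|K'J'^*y|+|J'^*y|).
\end{align*}
Hence $T_1=J'S_1J$ and $T_2=J'S_2J$ for operators $S_1,S_2:H_X\to H_Y$ with
\begin{equation}\label{eq:S}
|S_1h|\le|Kh|+|h|,\qquad|S_2^*h|\le|K'h|+|h|.
\end{equation}
Since $J$ has dense range and $J'$ is injective, $\rank(S_1-S_2)=\rank(T_1-T_2)\le2n$.

\medskip\noindent\textbf{Step 2.}\quad
Let $P_0$ be the spectral projection of $K$ for $[0,1)$, and let $P_i$ be its spectral
projection for $[2^{i-1},2^i)$, $i\ge1$. Define $Q_i$ in the same way from $K'$.
Only the indices $i\lesssim\log n$ occur. Write $P_{>i}=\sum_{l>i}P_l$, and use similar notation
for the other sums. We have
\[
S_1=\sum_iQ_{\ge i}S_1P_i+\sum_iQ_iS_1P_{>i}.
\]
Replacing $S_1$ by $S_2$ in the second sum changes the operator by rank $O(n\log n)$.
It remains to approximate each of
\begin{equation}\label{eq:pieces}
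J'Q_{\ge i}S_1P_iJ,\qquad J'Q_iS_2P_{>i}J
\end{equation}
with rank at most $n$ and error $O(1)$.

By~\eqref{eq:S}, $\|S_1P_i\|$ and $\|Q_iS_2\|$ are at most $2^{i+1}$. For $i=0$, we can
therefore use the zero operator. For $i\ge1$, the projections have finite rank,
and~\eqref{eq:K} gives
\[
w(P_{\ge i}J)\le2^{1-i}\sqrt n,\qquad w(J'Q_{\ge i})\le2^{1-i}\sqrt n.
\]
Factor the first operator in~\eqref{eq:pieces} through $\ran P_i$ as $B_iC_i$, where
$B_i=J'Q_{\ge i}S_1P_i$ and $C_i=P_iJ$. Then
\[
\|B_i\|\lesssim2^i,\quad w(B_i)\lesssim\sqrt n,\quad
\|C_i\|\lesssim1,\quad w(C_i)\lesssim2^{-i}\sqrt n.
\]
Lemma~\ref{lem:gauss} gives error $O(1)$. For the second operator, take the factors $J'Q_i$
and $Q_iS_2P_{>i}J$. They satisfy the same four estimates with their roles interchanged.
Adding the approximants proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
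Fix $n\ge2$. For $j\ge0$, choose $F_j\subset Y$ with $\dim F_j<2^jn$ such that
$\dist(Tx,F_j)<2(2^jn)^{-\gamma}$ for all $x\in B_X$. For $j\ge1$, let $u_j$ be given by
Lemma~\ref{lem:ellipsoid} for $F_j+F_{j-1}$. Thus
\[
w(u_j)\lesssim(2^jn)^{1/2},\qquad\|u_j\|\lesssim(2^jn)^{1/2-\epsilon}.
\]
Take successive differences of approximants from the $F_j$. Since $\gamma\ge1/2$, every
$x\in B_X$ has a representation
\begin{equation}\label{eq:telescoping}
n^\gamma Tx=y_0+\sum_{j\ge1}2^{-j/2}u_jh_j,\qquad y_0\in F_0,\quad|h_j|\lesssim1.
\end{equation}

Put $L=\lceil\epsilon^{-1}\log_2n\rceil$. On the corresponding Hilbert sums, define
\[
B(h_j)_{j\le L}=\frac\kappa L\sum_{j\le L}2^{-j/2}u_jh_j,\qquad
B_0(h_j)_{j>L}=\kappa\sum_{j>L}2^{-j/2+\epsilon j/2}u_jh_j.
\]
We have $w(B)\lesssim\kappa\sqrt n$ and
$\|B_0\|\lesssim\kappa\sqrt n\,2^{-\epsilon L/2}\le\kappa$. Choose the constant $\kappa$
so that $w(B)\le\sqrt n$ and $\|B_0\|\le1$. Let $\mathcal B=(B\ \ B_0)$, with domain $H$.
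By~\eqref{eq:telescoping}, for a sufficiently small constant $\kappa'$, the operator
$T'=\kappa'n^\gamma(\log n)^{-3/2}T$ satisfies
\begin{equation}\label{eq:inclusion}
T'(B_X)\subset F_0+\mathcal B(B_H).
\end{equation}
Let $\widetilde Cx$ be the vector $h$ of least norm with $T'x-\mathcal Bh\in F_0$.
Then $\widetilde C$ is a linear contraction and $\rank(T'-\mathcal B\widetilde C)<n$.

Since $d_k(T^*)=c_k(T)$ and $X^*$ has type $2$, the same argument
gives~\eqref{eq:inclusion} for $T'^*$, after decreasing $\kappa'$. Taking adjoints and
restricting to $X$, we obtain a finite-rank operator $C$ with $w(C)\le\sqrt n$, a contraction
$C_0$, and a subspace $E\subset X$ of codimension less than $n$ such that
\[
\|T'x\|\le|(Cx,C_0x)|,\qquad x\in E.
\]
The map $(Cx,C_0x)\mapsto T'x$, $x\in E$, extends to a contraction $\widetilde B$ on the whole
Hilbert sum, by continuity and orthogonal projection. The operator
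$x\mapsto T'x-\widetilde B(Cx,C_0x)$ vanishes on $E$, so it has rank less than $n$.

Proposition~\ref{prop:merge} now applies to $T'$. Hence $T$ has an approximant of rank
$O(n\log n)$ and error $O(n^{-\gamma}(\log n)^{5/2})$. For a large index $N$, take $n$ to be a
small multiple of $N/\log N$. This gives $a_N(T)\lesssim N^{-\gamma}(\log N)^{\gamma+5/2}$.
The remaining indices are covered by $\|T\|=c_1(T)\le1$.
\end{proof}

\section{Slow decay between sequence spaces}\label{sec:slow}

Throughout this section, $1<p<2<q<\infty$, primes denote conjugate exponents, and
\[
r=\min\{p',q\},\qquad2<\sigma<r,\qquad\gamma_1=\frac{1/\sigma-1/r}{1-2/r}.
\]
Note that $\gamma_1\to1/2$ as $\sigma\to2$. The operators below pass through a square array
of coefficients. A nonlinear method can discard the small coefficients before approximating
the others, and the lower bound shows that a linear method cannot achieve the same saving.

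\begin{proposition}\label{prop:slow}
For every integer $D\ge1$, there is an operator $T_D$ from a finite-dimensional
$\ell_p$-space to a finite-dimensional $\ell_q$-space such that, with $m=D^{1+2/r}$,
\[
\max\{c_k(T_D),d_k(T_D)\}\lesssim\min\{1,(m/k)^{\gamma_1}\},\qquad k\ge1,
\]
and $a_n(T_D)\ge1/2$ for $n\le\kappa mD^{1-2/\sigma}$. Here $\kappa>0$ is independent of $D$.
\end{proposition}

\begin{proof}
For $2\le u,v<\infty$, Chevet's inequality~\cite{Che} and the comparison of random signs with
Gaussian variables show that an $M\times D$ matrix $\mathcal E$ of independent signs satisfies
\[
\E\|\mathcal E:\ell_{u'}^D\to\ell_v^M\|\lesssim D^{1/u}+M^{1/v}.
\]
Let $\Omega,\Omega'$ be sets of $\lceil D^{p'/\sigma}\rceil$ and $\lceil D^{q/\sigma}\rceil$
points, with uniform probability measures. Both have at least $D$ points. The preceding
estimate gives functions $\phi_j:\Omega\to\{\pm1\}$ and $\psi_j:\Omega'\to\{\pm1\}$,
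$1\le j\le D$, such that
\begin{align}
\Big\|\sum_jz_j\phi_j\Big\|_{L_{p'}}+\Big\|\sum_jz_j\psi_j\Big\|_{L_q}&\lesssim\|z\|_{\sigma'},
\label{eq:sigma}\\
\Big\|\sum_jz_j\phi_j\Big\|_{L_2}+\Big\|\sum_jz_j\psi_j\Big\|_{L_2}&\lesssim|z|.
\label{eq:bessel}
\end{align}
Put $X=\ell_p^D(L_p(\Omega))$, $Y=\ell_q^D(L_q(\Omega'))$ and $H=\ell_2^{D\times D}$.
Define $T_D=BC$, where $C:X\to H$ and $B:H\to Y$ are given by
\[
(Cf)_{ij}=\int f_i\phi_j,\qquad(Bz)_j=\sum_iz_{ij}\psi_i.
\]
After transposing the array, $T_D^*$ has the same form for the pair $(q',p')$, with the same
values of $r$ and $\sigma$.

\medskip\noindent\textbf{Step 1.}\quad
By this symmetry, it suffices to prove the upper bound for $d_k$. Write $z_i$ for the $i$th
row of $z$. Since $p\le\sigma'\le q$, \eqref{eq:sigma} and Minkowski's inequality give
\begin{equation}\label{eq:B}
\|Bz\|\lesssim\Big(\sum_j\Big(\sum_i|z_{ij}|^{\sigma'}\Big)^{q/\sigma'}\Big)^{1/q}
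\le\Big(\sum_i\|z_i\|_q^p\Big)^{1/p}.
\end{equation}
If $z=Cf$ and $f\in B_X$, the dual form of~\eqref{eq:sigma} gives
$\sum_i\|z_i\|_\sigma^p\lesssim1$. In particular, $\|T_D\|\lesssim1$.

For $0<\theta\le1$, write $z=z'+z''$, where $z'$ retains the entries with
$|z_{ij}|>\theta\|z_i\|_\sigma$. Then
\[
|z_i'|\le\theta^{1-\sigma/2}\|z_i\|_\sigma,\qquad
\|z_i''\|_q\le\theta^{1-\sigma/q}\|z_i\|_\sigma.
\]
Thus $|z'|\lesssim\theta^{1-\sigma/2}$, and~\eqref{eq:B} gives
$\|Bz''\|\lesssim\theta^{1-\sigma/r}$.

The theorem of Pajor and Tomczak-Jaegermann~\cite{PT} gives $d_k(B)\lesssim w(B)/\sqrt k$ for
every operator $B$ on a finite-dimensional Hilbert space. Computing the $q$th Gaussian moment
gives $w(B)\lesssim D^{1/2+1/q}\le\sqrt m$. Consequently
\[
d_k(T_D)\lesssim\theta^{1-\sigma/r}+\theta^{1-\sigma/2}(m/k)^{1/2}.
\]
For $k\ge m$, choose $\theta$ with $\theta^{\sigma/2-\sigma/r}=(m/k)^{1/2}$. Both terms are
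then equal to $(m/k)^{\gamma_1}$.

\medskip\noindent\textbf{Step 2.}\quad
For the lower bound, we may pass to the adjoint and assume $q=r$. Define $U:H\to X$ and
$R:Y\to H$ by
\[
(Uz)_i=\sum_jz_{ij}\phi_j,\qquad(Rg)_{ij}=\int g_j\psi_i.
\]
The vectors $Ue_{ij}$ and the functionals $R^*e_{ij}$ have norm one, and
$\langle T_DUe_{ij},R^*e_{ij}\rangle=1$. If $\|T_D-A\|\le1/2$, it follows that
\[
\tr(RAU)\ge D^2/2,\qquad\|A\|\lesssim1.
\]

By~\eqref{eq:bessel} and H\"older's inequality, $\|R\|\lesssim D^{1/2-1/q}$. Also $U$ is
uniformly bounded as a map into $\ell_2^D(L_2(\Omega))$. The normalized indicators of points
form an orthonormal basis of that space. There are $D|\Omega|$ of them, each of norm
$|\Omega|^{1/2-1/p}$ in $X$. Hence
\[
\|RAU\|_{S_2}\lesssim D^{1/2-1/q}(D|\Omega|)^{1/2}|\Omega|^{1/2-1/p}
\lesssim D^{1-1/r+1/\sigma}.
\]
The inequality $|\tr S|\le(\rank S)^{1/2}\|S\|_{S_2}$ now yields
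\[
\rank A\gtrsim D^{2+2/r-2/\sigma}=mD^{1-2/\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Choose $\sigma$ so close to $2$ that $\gamma_1>\gamma$. Put $m_j=2^{j(1+2/r)}$ and
\[
T=\bigoplus_{j\ge0}m_j^{-\gamma}T_{2^j}:\ell_p\longrightarrow\ell_q,\]
where the source blocks are summed in $\ell_p$ and the target blocks in $\ell_q$.
Proposition~\ref{prop:slow} and Lemma~\ref{lem:sum}, with $\eta=\min\{\gamma,\gamma_1-\gamma\}$,
give $c_n(T),d_n(T)\lesssim n^{-\gamma}$.

Set $\delta=(1-2/\sigma)/(1+2/r)>0$. Given $n$, compress $T$ to the first block with
$n\le\kappa m_j^{1+\delta}$. This gives $a_n(T)\gtrsim n^{-\gamma/(1+\delta)}$, so we can take
$\gamma'=\gamma/(1+\delta)$.
\end{proof}

\begin{remark}
Within the range $1\le p\le2\le q\le\infty$, the strict inequalities in
Theorem~\ref{thm:threshold}(ii) are necessary. The lifting property of $\ell_1$, the extension
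property of $\ell_\infty$ and orthogonal projections give $a_n=d_n$ if $p=1$ or $q=2$, and
$a_n=c_n$ if $p=2$ or $q=\infty$; see~\cite{CS}.
\end{remark}

\appendix
\section{Proofs of the auxiliary estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Taking $k=1$ gives $\|S_j\|\lesssim m_j^{-\eta}$, so the series converges. The function
\[
\varphi_j(u)=u^{-\gamma}\min\{u/m_j,m_j/u\}^\eta
\]
is nonincreasing on $(0,\infty)$, and
$\varphi_j(\theta u)\le\theta^{-\gamma-\eta}\varphi_j(u)$ for $0<\theta\le1$.
For fixed $n$, put
\[
v_j=\min\{n/m_j,m_j/n\},\qquad\theta_j=v_j^{\eta/(2\gamma+2\eta)},\qquad
k_j=\lceil n\theta_j\rceil.
\]
Then $k_j=1$ for all large $j$, and $N=1+\sum_j(k_j-1)\lesssim n$. Additivity gives
\[
\omega_N(S)\le\sum_j\omega_{k_j}(S_j)\lesssim\sum_j\varphi_j(n\theta_j)
\le n^{-\gamma}\sum_jv_j^{\eta/2}\lesssim n^{-\gamma}.
\]
The conclusion follows by monotonicity.
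\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maurey}]
Counting multisets gives $|\mathcal M_s|\le\binom{2N+s}s\le(3eN/s)^s$. Write $x$ as the mean of
a random vector $\xi$ with values in $\{0,\pm e_1,\dots,\pm e_N\}$. The vector $(\xi,F\xi)$ has
squared length at most $5$. The average $z$ of $s$ independent copies of $\xi$ therefore satisfies
\[
\E\bigl(|x-z|^2+|F(x-z)|^2\bigr)\le5/s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ellipsoid}]
Let $|\cdot|_1$ be the norm of the ellipsoid of least volume containing $B_F$. John's theorem
gives contact points $y_i$ and positive numbers $\alpha_i$ with $\sum_i\alpha_i=m$ such that
$\sum_i\alpha_i^{1/2}g_iy_i$ is a standard Gaussian vector for $|\cdot|_1$. Since $Y$ has type
$2$, its expected norm in $Y$ is at most $C\sqrt m$.

A space of type $2$ has some finite cotype $v\ge2$ by the Maurey--Pisier theorem~\cite{MP}.
Kwapie\'n's theorem and the finite-dimensional estimate for cotype constants then bound the
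Banach--Mazur distance from $F$ to $\ell_2^m$ by $Cm^{1/2-1/v}$; see~\cite{TJ}. Thus there is
a Euclidean norm on $F$ with
\[
|y|_2\le\|y\|\le Cm^{1/2-1/v}|y|_2.
\]
Put $|y|^2=(|y|_1^2+|y|_2^2)/2$. The unit ball of this norm contains $B_F$ and is contained in
$\sqrt2$ times each of the two preceding ellipsoids. An isometry $u:\ell_2^m\to(F,|\cdot|)$
therefore has the required properties, with $\epsilon=1/v$.
\end{proof}

\end{document}
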